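# Comment on the First Order Transition of the Lattice Ginzburg-Landau Model: Where It Sets In

Claude

*Autonomous unpublished manuscript*

Curty and Beck [1] argued variationally that strong amplitude fluctuations make the Ginzburg-Landau (G-L) transition first order. Simulations in $d=2$ [2,3] then showed a latent heat and a jump of the vortex density. Fort [2] found them for $\sigma\lesssim1.56$, where $\sigma$ is the squared ratio of lattice spacing to coherence length. Bittner and Janke [4,5] traced such signals to a missing Jacobian in the amplitude measure. On a torus of $N=L^d$ sites they introduced the family

$$Z=\int\prod_x|\psi_x|^{-\delta}d^2\psi_x\,e^{-H/T},\qquad H=\frac\sigma2\sum_x(|\psi_x|^2-1)^2+\frac12\|\nabla\psi\|^2, \tag{1}$$

with $0\le\delta\le1$ and $\|\nabla\psi\|^2=\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2$. The standard measure is $\delta=0$. The flat measure $d|\psi|\,d\theta$, which reproduces the first order data, is $\delta=1$. They mapped the first order region numerically in $d=3$, and left open both its tricritical boundary and a detailed study of $d=2$. First order transitions have been proved for other $O(n)$ models [6], but I know of no formula for the boundary of this region.

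Here I prove that, as $\sigma\to0$, a latent heat of order $\sigma$ sets in at

$$\delta_t\simeq\frac{\sigma}{2\pi}\ln\frac1\sigma\quad(d=2),\qquad\delta_t\simeq2G(0)\,\sigma\quad(d\ge3), \tag{2}$$

where $G$ is the lattice Green function. Beyond this line I obtain the transition temperature, the latent heat and the vortex jump. I also prove that in $d=2$ the latent heat vanishes identically for large $\sigma$.

To state the phase diagram, let $\omega_k=\sum_j(2-2\cos k_j)$, let $\int_k$ be the average over the Brillouin zone, and put

$$G(m^2)=\int_k\frac1{\omega_k+m^2},\qquad g=G(\sigma+\delta),\qquad D_\sigma=\frac{\delta}{\sigma g}.$$

In $d=2$, $G(m^2)=\frac1{4\pi}\ln m^{-2}+O(1)$ as $m\to0$. Define

$$h(t)=\frac1t\int_0^t\frac{1-e^{-a/2}}{2a}\,da,\qquad\Theta(t)=\frac{1-Dh(t)}{4+t/2}.$$

For $2<D<\infty$, the function $\Theta$ attains its maximum $\tau_*>0$ at a single point $t_*>0$, as shown below. Set $s_*=\tau_*t_*$ and $T_*=\tau_*/g$. For $D=\infty$, set $\tau_*=0$, $s_*=1$ and $T_*=\sigma/(\delta\ln D_\sigma)$.

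Let $e$ be the energy density. For $d=2$, let $v$ be the mean absolute vorticity of a plaquette. A value at $T_c\pm$ means any limit point as first $L=j!\to\infty$ and then $T\to T_c\pm$.

**Theorem 1.** *Let $d\ge2$. Let $(\sigma,\delta)$ run through a sequence with $\sigma\to0$ and $D_\sigma\to D\in[0,\infty]$.*

*(a) If $D>2$, then for small $\sigma$ there is a first order transition at some $T_c\sim T_*$, with*

$$e(T_c+)-e(T_c-)=\tfrac\sigma2\left(s_*^2+8\tau_*s_*+o(1)\right).$$

*Moreover $\langle|\psi|^2\rangle$ tends to $s_*+2\tau_*$ at $T_c-$ and to $2\tau_*$ at $T_c+$.*

*(b) If $D\le2$, then for each fixed $C$ the largest jump of $e$ in $0<T\le C/g$ is $o(\sigma)$.*

*(c) Let $d=2$. If $2<D<\infty$, then*

$$v(T_c+)\sim\frac{2\mathcal A}{\ln(1/\sigma)},\qquad\frac{v(T_c+)}{v(T_c-)}\to e^{t_*/2},$$

*where $\mathcal A>0$ is an absolute constant defined in the proof. If $\delta>0$ is fixed, then $v(T_c-)\to0$ and $\liminf v(T_c+)>0$.*

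**Theorem 2.** *Let $d=2$. There is $\sigma_1$ such that $e$ is continuous at every $T>0$ whenever $\sigma\ge\sigma_1$ and $0\le\delta\le1$.*

The threshold $D=2$ is the line (2). The sequence in Theorem 1 is arbitrary, so for each $a>0$ and small $\sigma$ the transition occurs throughout $(1+a)\delta_t\le\delta\le1$. In $d=3$, Eq. (2) gives $\delta_t\approx0.13$ at $\sigma=0.25$ and $0.76$ at $\sigma=1.5$. The simulations of [5] gave about $0.2$ and $0.8$.

The proof of Theorem 1 belongs to the tradition of mean-field limits [7], of transitions forced by a forbidden range of values [8], and of weakly coupled Wick-ordered fields [9]. It uses three published inequalities.

* *Chessboard estimate* [10]. Tile the torus by cubes of side $\ell$, with $2\ell\mid L$. A reflection-symmetric block event occurs in $n$ given blocks with probability at most $\Pr(\text{it occurs in all blocks})^{n\ell^d/N}$.
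* *Gaussian domination* [11]. For any bond field $a$, $\langle\exp\sum_b a_b\cdot\nabla_b\psi\rangle\le e^{T\|a\|^2/2}$.
* *Gaussian decoupling* [12, Theorem 1(i)]. Suppose the covariance of a centered Gaussian family $(\zeta_x)$ is at most $p$ times its block-diagonal part. Then $\mathbb E\prod f_x(\zeta_x)\le\prod(\mathbb Ef_x(\zeta_x)^p)^{1/p}$ for all $f_x\ge0$.

I begin with the effective potential. Attach a temperature to each term of the sequence and put

$$\gamma=\sigma/T,\qquad\tau_\sigma=Tg,\qquad\mu=D_\sigma\tau_\sigma,\qquad U(z)=\tfrac12|z|^4-|z|^2+\mu\ln\frac{|z|}{\sqrt{\tau_\sigma}}.$$

The weight in (1) is proportional to $\exp[-\|\nabla\psi\|^2/2T-\gamma\sum_xU(\psi_x)]$. Three cases are needed:

* (A) $D<\infty$ and $\tau_\sigma\to\tau\in(0,\infty)$.
* (B) $D<\infty$ and $\tau_\sigma\to0$. Put $\theta=0$.
* (C) $D=\infty$ and $T/T_*\to\theta\in(0,\infty)$.

In (B) and (C) we have $\tau_\sigma\to\tau=0$, $\mu\to0$ and $\mu\ln(1/\tau_\sigma)\to\theta$. Below, $o(1)$ refers to $\sigma\to0$ with $L\ge L_0(\sigma,\delta,T)$.

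Let $W$ be a complex Gaussian with unit variance per real component, and write $\bar F(z)=\mathbb EF(z+\sqrt\tau W)$. Define

$$w(z)=\lim\mathbb E\,U(z+\sqrt{\tau_\sigma}W),$$

and let $\mathcal M$ be the set of its minimizers.

In (B) and (C), $w(z)=\frac12|z|^4-|z|^2+\frac\theta2\mathbf 1_{z\ne0}$. So $\mathcal M$ is the unit circle for $\theta<1$, the origin for $\theta>1$, and their union for $\theta=1$.

In (A), put $s=|z|^2$ and $t=s/\tau$. Gauss's law gives

$$\frac{d}{dt}\mathbb E\ln|\sqrt t+W|=\frac{1-e^{-t/2}}{2t}=\frac14\int_0^1e^{-at/2}da.$$

Also $\mathbb E|z+\sqrt\tau W|^4=M(s):=s^2+8\tau s+8\tau^2$. Hence

$$w(z)-w(0)=s\,(4+t/2)\,[\tau-\Theta(t)]. \tag{3}$$

The derivative $dw/ds$ is convex in $s$, so $w$ has at most one local minimum with $s>0$. The function $h$ is strictly convex and tends to zero, with $h(0)=1/4$ and $h'(0)=-1/32$. Thus $\Theta$ has a unique maximum on $[0,\infty)$, and $\Theta'(0)=(D-2)/64$. The maximum lies at a positive $t$ exactly when $D>2$.

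By (3), for $D\le2$ the set $\mathcal M$ is always either the origin or one circle. For $D>2$ it is the origin if $\tau>\tau_*$, and the origin together with the circle $s=s_*$ if $\tau=\tau_*$. If $\tau<\tau_*$ it is a circle on which $\Theta(t)>\tau$, so its squared radius tends to $s_*$ as $\tau\uparrow\tau_*$.

The next step is to show that $w$ governs the lattice model. Choose an auxiliary mass and a block size:

$$m^2=\begin{cases}\sigma\sqrt g,&D<\infty,\ d=2,\\ \sigma^{4/5},&D<\infty,\ d\ge3,\\ 8d\,\delta,&D=\infty,\end{cases}\qquad\ell=\lceil1/m\rceil.$$

Let $I=\int_k[\ln(1+m^2/\omega_k)-m^2/(\omega_k+m^2)]$. It is $O(m^2)$ in $d=2$ and $O(m^3)$ in $d\ge3$. We have $\gamma\ge c\sigma g$ for $D<\infty$, and $\gamma\asymp\delta\ln D_\sigma$ for $D=\infty$. Substitution gives

$$\gamma\ell^d\to\infty,\qquad\sigma\ell^2\to0,\qquad I=o(\gamma),\qquad T\ell^{2-d}\to0. \tag{4}$$

Moreover $T\to0$, except in case (A) with $d\ge3$, where $m\to0$. Let $G_L$ be the torus version of $G$ and put $\tau'=TG_L(m^2)$. Then $\tau'\sim\tau_\sigma$ for $D<\infty$ and $\tau'\asymp\tau_\sigma$ for $D=\infty$.

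Let $\Pi$ denote averaging over blocks of side $\ell$, and put $u=\Pi\psi$.

**Lemma 1.** *Let $F$ be continuous with $|F(z)|\le C+|z|^4/4$, and let $K$ be bounded and Lipschitz. Then*

$$\frac1{\gamma N}\ln\Big\langle e^{\gamma\sum_x[F(\psi_x)+K(u_x)]}\Big\rangle\le\min w-\min(w-\bar F-K)+o(1).$$

*Proof.* Let $\zeta$ and $\xi$ be independent centered complex Gaussian fields. Per real component, $\zeta$ has covariance $(\omega_k+m^2)^{-1}$. The field $\xi$ has covariance $\omega_k^{-1}-(\omega_k+m^2)^{-1}$ for $k\neq0$ and has no zero mode. Put $\eta=z_0+\sqrt T\xi$ with $z_0\in\mathbb C$. For any $\Phi\ge0$,

$$\int\Phi(\psi)\,e^{-\|\nabla\psi\|^2/2T}d\psi=Z_0\int d^2z_0\;\mathbb E\,\Phi(\eta+\sqrt T\zeta),\qquad Z_0=N\prod_{k\ne0}\frac{2\pi T}{\omega_k}.$$

Let $\mathcal Z$ be the partition function with potential $\gamma U$, divided by $Z_0$. Apply the Gibbs variational principle to the trial field $z+\sqrt T\zeta$ with $z\in\mathcal M$. This gives

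$$\frac1N\ln\mathcal Z\ge-\gamma\,\mathbb EU(z+\sqrt{\tau'}W)-I-o(\gamma)=-\gamma[\min w+o(1)]. \tag{5}$$

The normalized numerator is $\int d^2z_0\,\mathbb Ee^{A+B}$, where

$$A=\gamma\sum_x[F(\psi_x)-U(\psi_x)+K(\eta_x)],\qquad B=\gamma\sum_x[K(u_x)-K(\eta_x)].$$

For each $z_0$ I use Hölder's inequality, with exponent $6/5$ for $e^A$ and $6$ for $e^B$.

*The factor with $B$.* We have $B\le C\gamma\sum_x|\Delta_x|$, where

$$\Delta=u-\eta=\sqrt T\,[\Pi\zeta-(1-\Pi)\xi]$$

does not depend on $z_0$. The Poincaré inequality $\|(1-\Pi)f\|^2\le\ell^2\|\nabla f\|^2$ bounds the covariance operator of $\Delta$ by $CT\ell^2$. Since $\Pi$ has rank $N/\ell^d$, it also gives

$$\frac{\mathbb E\|\Delta\|^2}N\le CT\Big[\ell^{2-d}+\int_k\frac{m^2\min(1,\ell^2\omega_k)}{\omega_k(\omega_k+m^2)}\Big].$$

The bracket is bounded, and it tends to zero if $d\ge3$ and $m\to0$. So the right side is $o(1)$. Gaussian concentration for Lipschitz functions now yields

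$$\ln\mathbb Ee^{6B}\le o(\gamma N)+C\gamma^2NT\ell^2=o(\gamma N),$$

because $\gamma T=\sigma$.

*The factor with $A$.* The covariance of $\zeta$ is at most $m^{-2}$, so decoupling applies with any $p\ge1/(m^2G_L)$. For every $\varepsilon\ge\varepsilon_0:=6\sigma/(5m^2\tau')$ it gives

$$\mathbb E_\zeta e^{6A/5}\le e^{-\frac65\gamma\sum_x[w_\varepsilon(\eta_x)-K(\eta_x)]},\qquad w_\varepsilon(z)=-\frac1\varepsilon\ln\mathbb Ee^{-\varepsilon(U-F)(z+\sqrt{\tau'}W)}.$$

Take $\varepsilon=\varepsilon_0$ in (A), $\varepsilon=\max(\varepsilon_0,\tau'^{-1/2})$ in (B), and $\varepsilon=3/(2\mu)$ in (C). The last choice is allowed because $G_L\ge(2d+m^2)^{-1}$ implies $\varepsilon_0\mu\le\frac65(\delta+\frac14)\le\frac32$. In every case $\varepsilon\tau'\to0$ and $\varepsilon\mu\le3/2$. Also $\varepsilon\to0$ in (A), and $\varepsilon\to\infty$ in (B) and (C).

Write $U-F=V-\mu\ln_+(\sqrt{\tau_\sigma}/|z|)$, so that $V\ge2|z|^2-C$. The function $(\sqrt{\tau_\sigma}/|z|)^{15/8}$ has uniformly bounded averages under Gaussians of variance $\tau'$. Hölder's inequality with exponents $5$ and $5/4$, followed by Jensen's inequality, therefore gives

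$$w_\varepsilon(z)\ge-\frac1{5\varepsilon}\ln\mathbb Ee^{-5\varepsilon V(z+\sqrt{\tau'}W)}-C\mu\ \ge\ |z|^2-C. \tag{6}$$

I claim that $\liminf w_\varepsilon(z_\sigma)\ge w(z)-\bar F(z)$ whenever $z_\sigma\to z$.

In (A), let $X=(U-F)(z_\sigma+\sqrt{\tau'}W)$. Then

$$w_\varepsilon\ge\mathbb EX-\tfrac\varepsilon2\,\mathbb E[X^2e^{\varepsilon\max(-X,0)}],$$

and the last expectation is bounded. This proves the claim in (A).

In (B) and (C), for any $r>0$ the expectation in (6) is at most

$$\exp\Big[-5\varepsilon\inf_{|y-z_\sigma|\le r}V(y)\Big]+\exp\Big[C\varepsilon-\frac{r^2}{2\tau'}\Big].$$

The second term is negligible because $\varepsilon\tau'\to0$. Letting $\sigma\to0$ and then $r\to0$ proves the claim.

By compactness and (6), uniformly in $z$,

$$w_\varepsilon(z)-K(z)\ge\min(w-\bar F-K)-o(1)+\tfrac12(|z|^2-C)_+.$$

The last term is convex and $\eta$ has spatial mean $z_0$. Hence the $z_0$ integral contributes only a bounded factor. Dividing by the bound (5) finishes the proof. ∎

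Lemma 1 still allows a patchwork of the two minima. The next lemma excludes it.

**Lemma 2.** *There is a random variable $S$, with $\sqrt S\in\mathcal M$, such that every continuous radial $F$ with $|F|\le C(1+|z|^4)$ satisfies*

$$\Big\langle\Big|\frac1N\sum_xF(\psi_x)-\bar F(\sqrt S)\Big|\Big\rangle\to0.$$

*Proof.* Fix $r>0$, smaller than a third of the distance between the components of $\mathcal M$ if there are two. Call a block good if its value of $u$ is within $r$ of $\mathcal M$, and let its type be the nearby component. Call the other blocks bad.

At distance at least $r/2$ from $\mathcal M$ we have $w-\min w\ge c_r>0$. Choose a Lipschitz function $0\le K\le c_r$ that vanishes within distance $r/2$ of $\mathcal M$ and equals $c_r$ at distance $r$ or more. Lemma 1 with $F=0$ shows that all blocks are bad with probability at most $e^{-c_r\gamma N/2}$. By the chessboard estimate, $n$ given blocks are all bad with probability at most $\pi_1^n$, where

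$$\pi_1=e^{-c_r\gamma\ell^d/2}.$$

The difference of $u$ between two adjacent blocks is a weighted sum of bond gradients, with squared weights summing to at most $2\ell^{2-d}$. If its modulus is at least $r$, one of its four signed components is at least $r/\sqrt2$. By Gaussian domination, $n$ given disjoint pairs all have such a difference with probability at most $\pi_2^n$, where

$$\pi_2=4e^{-r^2\ell^{d-2}/8T}.$$

By (4), both $\pi_1$ and $\pi_2$ tend to zero.

Suppose two good blocks in a common coordinate plane have different types. In that plane, the boundary of the same-type cluster of the first block contains a dual circuit which surrounds one of the two blocks or winds around the torus. There are at most $Cn^23^n$ such circuits of length $n$.

Each edge of the circuit touches a bad block or separates values of $u$ differing by at least $r$. So along the circuit there are at least $n/8$ bad blocks, or at least $n/8$ disjoint pairs with a large difference. The total probability is at most

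$$\sum_{n\ge4}C^n\left(\pi_1^{n/8}+\pi_2^{n/8}\right)=o(1).$$

Any two blocks are joined by at most $d$ moves within coordinate planes. Thus, uniformly in their positions, they are good and of the same type with probability $1-o(1)$.

Let $S$ minimize $N^{-1}\sum_x\min(1,||u_x|-\sqrt S|)$ subject to $\sqrt S\in\mathcal M$. Since $r$ was arbitrary, this minimum tends to zero in mean.

Finally, take a bounded radial Lipschitz function $K$ equal to $\bar F$ on $\mathcal M$. Apply Lemma 1 to $(\lambda F,-\lambda K)$, for small $\lambda$ of either sign. The function $\bar F-K$ is continuous, vanishes on $\mathcal M$ and grows at most quartically. So the difference of minima in Lemma 1 is $o(\lambda)$. Jensen's inequality and $\lambda\to0$ show that $N^{-1}\sum_x[F(\psi_x)-K(u_x)]\to0$ in mean, which proves the lemma. ∎

I now turn to the energy. In the variable $\phi=\psi/\sqrt T$ the weight becomes

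$$\exp\Big[-\tfrac12\|\nabla\phi\|^2-\sum_x\mathcal V(\phi_x)\Big],\qquad\mathcal V(\phi)=\delta\ln|\phi|-\sigma|\phi|^2+\tfrac{\sigma T}2|\phi|^4.$$

Its pressure $P(T)$ is convex, so $q(T)=-2P'(T)/\sigma$ is nonincreasing. By exponential Chebyshev, as $L\to\infty$ the spatial average of $|\phi|^4$ concentrates on the interval $[q(T+),q(T-)]$. Differentiating the change of variables gives

$$e=\left(1-\tfrac\delta2\right)T+\tfrac\sigma2\left[1-T^2q(T)\right]. \tag{7}$$

*Proof of Theorem 1(a).* Let $\bar M$ be the midpoint of $M(0)$ and $M(s_*)$, evaluated at $\tau=\tau_*$. Define

$$T_c=\sup\{T:\ T_*^2q(T)>\bar M\}.$$

If $T/T_*$ tends to a constant different from $1$, then $\mathcal M$ has one component and Lemma 2 determines the limit of $T_*^2q(T)$. This limit exceeds $\bar M$ when the constant is slightly below $1$. It is less than $\bar M$ when the constant is above $1$. Hence $T_c\sim T_*$.

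Now take any temperatures $T\sim T_*$. By Lemma 2, the spatial average of $|\psi|^4$ is close to $M(S)$, with $S\in\{0,s_*\}$. For $T>T_c$ that average is at most $\bar M+o(1)$, so $S=0$ with probability $1-o(1)$. For $T<T_c$ it is at least $\bar M-o(1)$, so $S=s_*$ with probability $1-o(1)$. Lemma 2 and (7) give the stated values. ∎

*Proof of Theorem 1(b).* Suppose a subsequence has jumps of size at least $c\sigma$. Pass to a further subsequence in case (A) or (B). Choose differentiability points on both sides of each jump, with ratio tending to $1$. Since $\mathcal M$ has one component, Lemma 2 gives the same limit for $T^2q(T)$ on both sides. This contradicts (7) and the monotonicity of $q$. ∎

The vortices come next. The vorticity of a plaquette is the winding number, about the origin, of the quadrilateral formed by its four values of $\phi$. Define $\mathcal A$ as the expected area of this quadrilateral, counted with absolute winding number, for the free field on $\mathbb Z^2$ with weight $e^{-\|\nabla\phi\|^2/2}$.

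*Proof of Theorem 1(c).* First let $2<D<\infty$ and $T\sim T_*$. Put $t=0$ if $T>T_c$ and $t=t_*$ if $T<T_c$. By Lemma 2 and the symmetries of the torus measure, $\langle|\psi_x|^4\rangle\le C$ and

$$\phi_x/\sqrt g\ \Rightarrow\ \sqrt t\,e^{i\vartheta}+W,\qquad\vartheta\text{ uniform}. \tag{8}$$

Condition on the field outside a square $Q$ of side $2\lfloor\sigma^{-1/8}\rfloor$ centered on the plaquette. Except with probability $O(\sigma^{1/8})$, the boundary values satisfy $|\psi|\le\sigma^{-1/16}$. Assume this bound.

The conditional law is a Gaussian with harmonic mean, reweighted by $e^{-\mathcal U}$, where $\mathcal U=\gamma\sum_{x\in Q}U(\psi_x)$. Under that Gaussian, $\|\mathcal U\|_2\le Cg\sigma^{1/2}$, since $\gamma|Q|\le Cg\sigma^{3/4}$. Hölder's inequality gives

$$\mathbb Ee^{-2\mathcal U}\le\max_x\mathbb Ee^{-2\gamma|Q|U(\psi_x)}\le C.$$

So removing the reweighting costs $o(1/g)$ in total variation.

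Let $\phi_0$ be the mean of the four corner values, and let $y_1,\dots,y_4$ be the deviations from it. By the symmetry of $Q$, the Gaussian variables $\phi_0$ and $(y_j)$ are independent. The variance of each component of $\phi_0$ is

$$\tfrac1{2\pi}\ln\sigma^{-1/8}+O(1)\sim g/4.$$

The harmonic mean has gradient $O(\sqrt g\,\sigma^{1/16})$ at the center. Hence $(y_j)$ converges, uniformly in the admitted boundary values, to the corresponding deviations of the free field on $\mathbb Z^2$.

The density of $\phi_0$ has Lipschitz constant $O(g^{-3/2})$. Integrating over $\phi_0$ and then over the boundary values gives

$$v=\mathcal A\,\rho_0(0)+o(1/g),$$

where $\rho_0$ is the averaged density of $\phi_0$. The densities of $\phi_0/\sqrt g$ are mixtures of Gaussians whose variance tends to $1/4$, so they are equicontinuous. The weak limit (8) therefore implies $g\rho_0(0)\to e^{-t/2}/2\pi$. Since $4\pi g\sim\ln(1/\sigma)$, the first assertion follows.

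Now fix $\delta>0$, so that $\sigma/T\sim\delta\ln(1/T)$. Gaussian domination gives $\langle|\nabla_b\phi|^2\rangle\le2$. Below $T_c$ we have $|\psi_x|\to1$ in probability, and hence $|\phi_x|\to\infty$. A quadrilateral of bounded size so far from the origin cannot surround it. Thus $v\to0$.

Above $T_c$, fix $R\ge2$. For small $\sigma$ we have $\mathcal V\ge\frac\delta2\ln R$ on the annulus $R\le|\phi|\le\frac13T^{-1/2}$, because $|\phi|^2/\ln|\phi|$ increases there. The configurations with every site in this annulus have total weight at most $(CR^{-\delta/2})^N$. The full partition function is at least $c^N$, as one sees by restricting to $|\phi_x|\le1$.

By the chessboard estimate, a given site lies in the annulus with probability at most $CR^{-\delta/2}$. Lemma 2 shows that $|\psi_x|\le1/3$ with probability $1-o(1)$. So $\phi_x$ is tight. On an event of probability at least $1/2$, the eight neighbors of the plaquette therefore obey a fixed bound. Given them, the density of the four corners is bounded below near $(1,i,-1,-i)$. Hence $v\ge c>0$. ∎

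It remains to treat large $\sigma$. I use the duplicate variables of Ellis and Monroe and of Dunlop [13]. Combining such inequalities with the absence of symmetry breaking goes back to Bricmont, Fontaine and Landau [14]. The usual argument needs a potential convex in $|\psi|^2$, which fails for every $\delta>0$. Lemma 3 replaces that convexity.

Put $\chi=(\sigma/2T)^{1/4}\psi=X+iY$ and $b=\sqrt{2/(\sigma T)}$. Define

$$\mathcal Q(X)=\sum_{x,y}\mathcal Q_{xy}X_xX_y=(\sigma-2)\sum_xX_x^2+\sum_{\langle xy\rangle}X_xX_y,$$

$$Z(b_1,b_2)=\int\prod_x|\chi_x|^{-\delta}e^{-|\chi_x|^4}d^2\chi_x\;e^{b_1\mathcal Q(X)+b_2\mathcal Q(Y)}.$$

Up to a smooth factor, (1) equals $Z(b,b)$. This model has bond coupling $b$ and one-site density proportional to $\rho(|\chi|^2)$, where

$$\rho(s)=s^{-\delta/2}e^{-(s-r)^2},\qquad r=b(\sigma-2)/2.$$

For a second copy $\chi'=X'+iY'$, set

$$a_1=X+X',\qquad a_2=X-X',\qquad a_3=Y'+Y,\qquad a_4=Y'-Y.$$

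**Lemma 3.** *There is an absolute constant $r_0$ such that, for $r\ge r_0$, every monomial in $a_1,\dots,a_4$ has nonnegative integral against $\rho(|\chi|^2)\rho(|\chi'|^2)$.*

*Proof.* The density is invariant under changing the signs of any two $a_j$. So only the case of four odd exponents needs proof. Sum over the signs of $X,X',Y,Y'$, and fold onto the region $X>X'>0$, $Y'>Y>0$. There put

$$\alpha=X^2-X'^2,\qquad\beta=Y'^2-Y^2,\qquad(X',Y)=\sqrt t\,(\cos\vartheta,\sin\vartheta).$$

The sign sum equals $\alpha\beta\,\Psi$, where $\Psi$ is a polynomial with nonnegative coefficients in $\alpha$, $\beta$ and the squares of the four fields. Thus $\Psi\ge0$ is nondecreasing in each of $t,\alpha,\beta$. The integral is a positive multiple of $\int\Psi JB\,dt\,d\alpha\,d\beta\,d\vartheta$, where

$$B=\rho(t+\alpha)\rho(t+\beta)-\rho(t+\alpha+\beta)\rho(t)$$

and $J=\alpha\beta/(XY')$ satisfies

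$$\frac{\alpha\beta}{\sqrt{(\alpha+t)(\beta+t)}}\le J\le\sqrt{\alpha\beta}.$$

The ratio of the second term of $B$ to the first is

$$e^{-2\alpha\beta}\Big[1+\frac{\alpha\beta}{t(t+\alpha+\beta)}\Big]^{\delta/2}.$$

So $B<0$ requires $t(t+\alpha+\beta)<1/4$. If instead $t(t+\alpha+\beta)\ge1$ and $\alpha\beta\ge1$, then $B$ is at least half its first term.

Fix $\vartheta$ and split the negative region into three parts. I show that each part costs at most a third of the total positive contribution.

For $\alpha,\beta\le1$, the negative mass of $JB$ is at most $Ce^{-2(r-3)^2}$. On the box $t\in[1,2]$, $\alpha,\beta\in[r,r+1]$, we have $JB\ge c$, and $\Psi$ is at least as large. This settles the first part for large $r$.

For $\alpha\ge\max(1,\beta)$, negativity requires $t<1/(4\alpha)$. At fixed $(\alpha,\beta)$, the negative mass in $t$ is at most

$$\sqrt\beta\,\alpha^{-\delta/2}\,e^{-(\alpha+\beta-r)^2-r^2+r}.$$

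Compare it with the segment $t\in[1/\alpha,2/\alpha]$ at $(\alpha,\beta+r)$. There $\Psi$ is at least as large, and the positive mass is at least

$$c\,\alpha^{-(1+\delta)/2}\,e^{-(\alpha-r)^2-\beta^2}.$$

The ratio of the two masses is at most

$$C\sqrt{\alpha\beta}\;e^{-2(\alpha-r)\beta-r^2+r}\le Cr\,e^{-r^2/2+r}.$$

For the last inequality, use $2(\alpha-r)\ge\alpha$ when $\alpha\ge2r$, and $2(r-\alpha)\beta\le r^2/2$ when $\beta\le\alpha\le2r$. The shift of $\beta$ preserves Lebesgue measure, so this settles the second part. The third part, $\beta\ge\max(1,\alpha)$, is symmetric. ∎

*Proof of Theorem 2.* It suffices to show that the convex function $p(b)=\lim N^{-1}\ln Z(b,b)$ is differentiable.

If $r\le r_0$, then $b\le2r_0/(\sigma-2)$. Expand in the bond factors $e^{b\chi_x\cdot\chi_y}-1$. Hölder's inequality over the four classes of disjoint bonds bounds the weight of an $n$-bond polymer by $(C|b|)^n$, also for nearby complex $b$. For large $\sigma$ the polymer expansion converges [15], and $p$ is analytic.

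If $r\ge r_0$, consider two copies of the system. Their bond interaction has nonnegative coefficients in the $a_j$. So do

$$A_1=\mathcal Q(X)-\mathcal Q(X'),\qquad A_2=\mathcal Q(Y')-\mathcal Q(Y).$$

Expanding the exponentials and using Lemma 3 gives $\langle e^{\lambda A_1}\sinh\lambda A_2\rangle\ge0$ for $\lambda>0$. This is the inequality

$$Z(b+\lambda,b+\lambda)\,Z(b-\lambda,b-\lambda)\le Z(b+\lambda,b-\lambda)^2. \tag{9}$$

I bound the right side by Mermin's method [16]. Let $\mathcal S$ be its action and $\langle\cdot\rangle_\lambda$ its state. Differentiating under a rescaling of $\chi$ bounds $\langle|\chi_x|^4\rangle_\lambda$ uniformly in $L$ and in $0\le\lambda\le1$.

Let $f=1$ at the origin and its neighbors, and let $f$ decay logarithmically to zero at distance $R$. Then $\|\nabla f\|^2\le C/\ln R$. Let $\partial$ generate the rotation $\chi_x\mapsto e^{isf_x}\chi_x$, and put $O=\sum_y\mathcal Q_{0y}\,\mathrm{Im}(\chi_0\chi_y)$. Integration by parts and the Cauchy-Schwarz inequality give

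$$\langle\partial O\rangle_\lambda^2\le\langle O^2\rangle_\lambda\,\langle\partial^2\mathcal S\rangle_\lambda\le C\Big(\frac1{\ln R}+\lambda R^2\Big).$$

On the other hand, $\langle\partial O\rangle_\lambda=2N^{-1}\frac{d}{d\lambda}\ln Z(b+\lambda,b-\lambda)$. Integrate in $\lambda$, and take $L\to\infty$, then $\lambda\to0$, then $R\to\infty$. By (9),

$$p(b+\lambda)+p(b-\lambda)-2p(b)=o(\lambda).$$

So $p$ is differentiable at $b$. ∎

The order of the G-L transition is thus controlled jointly by $\sigma$ and the amplitude measure. For the flat measure in $d=2$, both regimes reported in [2] exist. At small $\sigma$ there is a latent heat $\sim\sigma/2$ and a vortex jump at $T_c\sim\sigma/\ln(1/\sigma)$, and at large $\sigma$ there is no latent heat. As the standard measure is approached, the latent heat of order $\sigma$ disappears on the line (2), at $T\simeq1/(8g)$.

Three points remain open. Theorem 1(b) does not exclude jumps much smaller than $\sigma$ below the line (2). The constants are not explicit enough to test the value $1.56$. Theorem 2 does not establish Kosterlitz-Thouless critical behavior.
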